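\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\title[Transverse instability in the EP system]{Transverse instability of large and peaked solitary waves in the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study plane solitary waves of the Euler-Poisson system with Boltzmann electrons in two and three dimensions. We prove that a wave is linearly and nonlinearly unstable to long transverse perturbations whenever its circulation decreases with its speed. At every ion temperature, this happens on an interval of speeds ending at the peaked wave. For cold ions there is exactly one threshold for this instability, and it lies between Mach numbers $1.2$ and $\sqrt2$. All smooth waves between this threshold and the maximal Mach number $1.585\ldots$ are unstable, and the peaked wave itself has growing modes. We also show that the threshold converges in the cold ion limit.
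\end{abstract}

\maketitle

\section{Introduction}

Ion-acoustic waves in an unmagnetized plasma are commonly modeled by treating the ions as a fluid and the much lighter electrons as a Boltzmann gas of density $e^\phi$. This gives the Euler-Poisson system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0,\\
&\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\kappa\nabla\ln\rho=-\nabla\phi,\\
&-\Delta\phi=\rho-e^\phi,
\end{aligned}\right.
\qquad (x,y)\in\R\times\R^{d-1},\quad d\in\{2,3\}.
\end{equation}
The unknowns are the ion density $\rho$, the ion velocity $\mathbf v$ and the potential $\phi$. The parameter $\kappa\ge0$ is the ion temperature in units of the electron temperature. We call the model \emph{pressureless} (cold ions) if $\kappa=0$ and \emph{isothermal} if $\kappa>0$.

System \eqref{EP} has a smooth plane solitary wave for each speed $\sqrt{1+\kappa}<c<c_\kappa$, and the family ends at $c=c_\kappa$ with a peaked wave \cite{Cor,Sag}. For cold ions, $c_0=1.585\ldots$ is the positive root of $1+c^2=e^{c^2/2}$. Bae, Moon and Woo \cite{BMW} determined the singularity of the peaked waves and their cold ion limit. They also found numerical evidence that these profiles appear in blow-up, and they pointed out that the stability of the peaked waves was unknown.

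The existing stability theorems concern waves of small amplitude. In one dimension, linear stability is due to Haragus and Scheel \cite{HS} for $\kappa=0$ and to Bae and Kwon \cite{BK2} for $\kappa>0$. Conditional asymptotic stability and dispersive estimates were obtained recently in \cite{BCM} and \cite{MYZ}. For large one-dimensional waves, \cite{HS} reports numerical evidence of instability and \cite{BK2} gives an instability criterion in terms of the momentum. In higher dimensions, small waves are described by the KP-II equation, whose line solitons are stable \cite{KP,Miz}. In agreement with this, Rousset and Sun \cite{RS} proved that small plane solitary waves of the three-dimensional system with pressure are asymptotically stable under localized irrotational perturbations. We know of no rigorous result on transverse stability beyond small amplitude.

The present paper shows that transverse stability is lost before the peaked wave is reached. We have two aims. The first is to decide, at any amplitude and temperature, whether long transverse oscillations of the crest grow or decay. The answer is given by the sign of $\frac{d}{dc}\int v\,dx$. The second is to determine this sign. For cold ions it changes exactly once, at a speed well below $c_0$.

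The instability is not detected by the classical long wave criterion \cite{OS}, which asks for the energy to decrease with the speed. For cold ions that never happens, and the growth appears only at the next order in the transverse wave number. The closest earlier work is that of Kataoka and Tsutahara \cite{KT}, who found an instability at this order for solitary water waves, by a formal expansion and numerical computation. The idea of going to that order is theirs.

\subsection{Main results}
We work in the frame moving with speed $c$, and $'$ denotes $d/dx$. Let $(\rho,v,\phi)(x)$ be the solitary wave tending to $(1,0,0)$ at infinity, and put $w=1/\rho$ and $q=1-w$. Then
\begin{equation}\label{prof}
\begin{gathered}
v=cq,\qquad \phi=\frac{c^2}2(1-w^2)+\kappa\ln w,\\
\tfrac12(\phi')^2=S(q,c):=e^\phi-1-c^2q+\kappa q/w .
\end{gathered}
\end{equation}
We use the following facts from the phase plane analysis in \cite{BK,BK2,BMW,Cor}. For $\sqrt{1+\kappa}<c<c_\kappa$, the function $q$ is even, positive and decreasing on $x>0$. Its maximum $q_*$ is the first positive zero of $S(\cdot,c)$, this zero is simple, and
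\[
V:=v-c<-\sqrt\kappa .
\]
The profile depends smoothly on $(c,\kappa)$. The function $q$ and its derivatives in $x$ and $c$ are $O(e^{-\beta|x|})$ for every $\beta<\mu:=(1-(c^2-\kappa)^{-1})^{1/2}$. At $c=c_\kappa$ the first positive zero of $S$ is $1-\sqrt\kappa/c_\kappa$.

The mass, circulation, momentum and energy of the wave are
\begin{gather*}
\cM=\int_\R(\rho-1)\,dx,\qquad \cC=\int_\R v\,dx,\qquad \cP=\int_\R(\rho-1)v\,dx,\\
\cH=\int_\R\Big(\frac{\rho v^2}2+\kappa(\rho\ln\rho-\rho+1)+\frac{(\phi')^2}2+(\phi-1)e^\phi+1\Big)dx .
\end{gather*}
All four are positive. A dot denotes differentiation in $c$.

We perturb the density, the velocity potential and the electric potential by $e^{\lambda t+i\ell y_1}(r,\Sigma,\psi)(x)$. The linearization of \eqref{EP} is
\begin{equation}\label{EV}
\left\{\begin{aligned}
&\lambda\Sigma+V\Sigma'+\kappa r/\rho+\psi=0,\\
&\lambda r+(Vr+\rho\Sigma')'-\ell^2\rho\Sigma=0,\\
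&-\psi''+(e^\phi+\ell^2)\psi-r=0 .
\end{aligned}\right.
\end{equation}

\begin{defi*}
A number $\lambda$ with $\re\lambda>0$ is an \emph{unstable eigenvalue} for the wave number $\ell$ if \eqref{EV} has a nonzero solution that decays exponentially as $|x|\to\infty$.
\end{defi*}

Our first theorem is the criterion.

\begin{theorem}\label{T1}
Let $\kappa\ge0$ and $\sqrt{1+\kappa}<c<c_\kappa$. There is $\delta>0$ such that the following hold for $0<\ell<\delta$.
\begin{enumerate}
\item If $\dot\cC<0$, there is an unstable eigenvalue, and it tends to $0$ with $\ell$.
\item If $\dot\cC>0$, there is no unstable eigenvalue with $|\lambda|<\delta$.
\end{enumerate}
If $\dot\cC<0<\dot\cP$, the unstable eigenvalues near $0$ are
\begin{equation}\label{lam}
\lambda_\pm=\pm i\ell\sqrt{\cH/\dot\cP}-\Gamma\,\dot\cC\,\ell^2+O(\ell^3),\qquad
\Gamma:=\frac{c\cM\dot\cP-\cH\dot\cM}{2\dot\cP^2}>0 .
\end{equation}
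\end{theorem}

The second theorem locates the unstable waves. Let $c_\kappa^*$ be the infimum of the speeds $\bar c\in(\sqrt{1+\kappa},c_\kappa]$ such that $\dot\cC<0$ on $(\bar c,c_\kappa)$.

\begin{theorem}\label{T2}
We have $c_\kappa^*<c_\kappa$ for every $\kappa\ge0$. More precisely:
\begin{enumerate}
\item When $\kappa=0$, $\dot\cC>0$ on $(1,c_0^*)$ and $\dot\cC<0$ on $(c_0^*,c_0]$, where
\[
1.2<c_0^*<\sqrt2 .
\]
Moreover, $\dot\cP>0$ on $(1,c_0]$.
\item When $\kappa>0$, $\dot\cC\to-\infty$ as $c\nearrow c_\kappa$.
\item $c_\kappa^*\to c_0^*$ as $\kappa\to0$.
\end{enumerate}
\end{theorem}

For the peaked wave of the pressureless model, $\rho$ is unbounded and \eqref{EV} is singular. The singularity disappears if we use the mass coordinate $z$, defined by $dz=\rho\,dx$, and the particle displacement $(\xi,i\ell\Theta)$. In these variables the profile is smooth in $z$ and $c$ up to $c=c_0$. With $D=\lambda-c\partial_z$ and $G=\rho\xi-\psi'$, the eigenvalue problem reads
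\begin{equation}\label{LEV}
\left\{\begin{aligned}
&D^2\xi+e^\phi\xi-G=0,\\
&\partial_z\psi-\xi+wG=0,\\
&-\partial_zG-w(e^\phi+\ell^2)\psi+\ell^2\Theta=0,\\
&D^2\Theta+\psi=0 ;
\end{aligned}\right.
\end{equation}
see subsection \ref{Speak}.

\begin{theorem}\label{T3}
Let $\kappa=0$ and $c=c_0$. For all small $\ell>0$, the system \eqref{LEV} has smooth, exponentially decaying solutions with $\psi\not\equiv0$ and with $\lambda=\lambda_\pm$ as in \eqref{lam}. In particular, $\re\lambda_\pm>0$.
\end{theorem}

Finally, the instability of the smooth waves persists in the full system.

\begin{theorem}\label{T4}
Let $\kappa\ge0$, and let $U_c=(\rho,v\mathbf e_1)$ be a smooth solitary wave with $\dot\cC<0$, for instance one with $c_\kappa^*<c<c_\kappa$. Let $\Omega$ be either $\R\times(\R/L\mathbb Z)^{d-1}$ with $L$ sufficiently large, or $\R^d$. Then there are $\eta,C>0$, a perturbation $h\in H^\infty(\Omega)$ with curl-free velocity, and sequences $\delta_j\to0$ and $T_j\le C|\ln\delta_j|$ with the following property. The solution $U$ of \eqref{EP} with initial data $U_c+\delta_jh$ is smooth on $[0,T_j]$, and
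\[
\inf_{x_0\in\R}\|U(T_j)-U_c(\cdot-x_0)\|_{L^2(\Omega)}\ge\eta .
\]
\end{theorem}

In particular, every smooth cold ion solitary wave with $c\ge\sqrt2$ is nonlinearly unstable in two and three dimensions.

\begin{remark}[The threshold]
A low order quadrature for $\kappa=0$ gives $\cC\approx2.804$, $2.828$, $2.816$ at $c=1.256$, $1.304$, $1.354$. This suggests $c_0^*\approx1.31$, where the density at the crest is only about $3$. These values are not used in the proofs. For every $\kappa$, Lemma \ref{Lid} shows that $\dot\cP\le0$ implies $\dot\cC<0$. Thus the transverse instability begins before the momentum or the energy can reach a maximum.
\end{remark}

\begin{remark}[What is not proved]
Theorem \ref{T1}(2) concerns only small $\lambda$ and $\ell$, so we do not claim that the waves below the threshold are stable to all perturbations. Uniqueness of the sign change of $\dot\cC$ is proved only for $\kappa=0$. The peaked wave itself is treated only for $\kappa=0$, and only at the linear level.
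\end{remark}

\subsection{Strategy of the proof}
Following Pego and Weinstein \cite{PW}, we use an exponential weight to isolate the eigenvalue $0$. This reduces \eqref{EV} to a scalar equation $F(\lambda,\ell^2)=0$. When $\dot\cP>0$, its quadratic part describes an undamped oscillation of the crest, so the cubic part decides stability. The cubic part can be computed without solving any further equation. Indeed, the operator is formally symmetric, and the generalized eigenfunctions of the problem and of its transpose differ only by the constant $\dot\cC$ in the velocity potential. All cubic terms cancel except those proportional to this constant. Integral identities for the profile then fix the sign of the remaining factor.

To study $\cC$ for cold ions, we label each point of the profile by the speed of the smaller solitary wave whose crest has the same value of $cv$. This turns $\cC$ into an Abel integral with an almost constant weight. For $\kappa>0$, the corner of the peaked wave corresponds to a double zero of $S$, which makes $\dot\cC$ diverge.

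For Theorem \ref{T4} we use the scheme of Grenier \cite{Gre}, which Rousset and Tzvetkov \cite{RT} adapted to transverse instability. The scheme needs control of higher derivatives of the linearized flow. We obtain it from a monotone weight, using that the ions cross the wave faster than $\sqrt\kappa$.

Section \ref{S2} contains the integral identities and the proof of Theorem \ref{T2}. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S3}, and Theorem \ref{T4} in Section \ref{S4}. The Appendix contains an elementary lemma used in Section \ref{S2}.

\section{Circulation of the solitary waves}\label{S2}

Throughout, we write
\[
\veps:=c^2-1-\kappa>0,\qquad n:=e^\phi,\qquad \cD:=\int_\R(\phi')^2dx .
\]

\subsection{Integral identities}
\begin{lemma}\label{Lid}
For every smooth solitary wave,
\begin{equation}\label{id1}
\int\rho v=c\cM=\cC+\cP,\qquad \cH=\int\big(\rho v^2-(\phi')^2\big),\qquad \dot\cH=c\dot\cP .
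\end{equation}
If $\dot\cP\le0$, then $\dot\cC<0$ and $\dot\cM<0$. If $\dot\cP>0$, then $\Gamma>0$.
\end{lemma}

\begin{proof}
Since $\rho v=c(\rho-1)$, we have the first identity and $\int\rho v^2=c\cP$. The Poisson equation gives $\int(n-1)=\cM$ and $\int\rho\phi=\cD+\int n\phi$. Integrating $\frac12(\phi')^2=n-1-cv+\kappa(\rho-1)$, we get $\cD/2=(1+\kappa)\cM-c\,\cC$. Hence
\begin{equation}\label{id2}
\veps\cM=c\cP-\cD/2,\qquad \veps\cC=(1+\kappa)\cP-c\cD/2 .
\end{equation}
Multiplying $\kappa\ln\rho+\phi=cv-v^2/2$ by $\rho$ and integrating gives
\[
\int\Big(\frac{\rho v^2}2+\kappa\rho\ln\rho+n\phi\Big)=c^2\cM-\cD .
\]
Therefore $\cH=\veps\cM-\cD/2=c\cP-\cD$.

Next, $\cD=2\int_0^{\max\phi}\sqrt{2S}\,d\phi$. By \eqref{prof}, the $c$-derivative of $S$ at fixed $\phi$ is $(\rho-1)v$. Thus $\dot\cD=\cP$, which completes \eqref{id1}. Differentiating \eqref{id2}, we find
\[
\veps\dot\cM=c\dot\cP-(2c\cM-\cP/2),\qquad
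\veps\dot\cC=(1+\kappa)\dot\cP-(c\cP+\cD)/2-2c\,\cC ,
\]
and consequently
\[
\veps\,(c\cM\dot\cP-\cH\dot\cM)=c\cD\dot\cP/2+\cH\,(2c\cM-\cP/2).
\]
Since $c\cM>\cP$, the sign assertions follow.
\end{proof}

For $\kappa=0$, the profile in the mass coordinate satisfies
\begin{equation}\label{Lprof}
c^2\partial_z^2w=1-nw,\qquad n=e^{c^2(1-w^2)/2},\qquad \tfrac12c^4(\partial_zw)^2=S .
\end{equation}
At $c=c_0$, the zero $q=1$ of $S$ is simple. So the homoclinic solution of \eqref{Lprof} is smooth in $(z,c)$ up to $c=c_0$. Since $dx=w\,dz$, the quantities $\cM,\cC,\cP,\cH,\cD$ are smooth on $(1,c_0]$, and the identities above hold at $c_0$ as well.

\subsection{The pressureless model}
\begin{proof}[Proof of Theorem \ref{T2}(1)]
Put $\gamma=c^2=1+\veps$. We proceed in four steps.

\emph{Step 1: an Abel integral.} For $p\ge0$, let
\[
a=\ln(1+p),\qquad k=p-a,\qquad g=\frac{p^2}{2k}.
\]
By Lemma \ref{LA}, $g$ increases from $1$, so we may regard $p,a,k$ as functions of $g$. Define $u(g)$ by
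\begin{equation}\label{defu}
p_g=\tfrac32e^{-u}\sqrt{(1+p)/g}.
\end{equation}
Along the wave we take $p=cv$. Then $\phi=p-p^2/(2\gamma)$, and
\[
S=(1+p)(e^b-1),\qquad b:=k\,(1-g/\gamma).
\]
Hence $g$ runs from $1$ at infinity to $\gamma$ at the crest, and $a\le c_0^2/2<1.26$.

We substitute $g=1+\veps s$ in $|dx|=(1-p/\gamma)\,dp/\sqrt{2S}$, and use $\rho-1=p/(\gamma-p)$. This gives
\begin{equation}\label{abel}
\cC=\frac{6\sqrt\veps}{\gamma}\,Q,\qquad Q:=\langle W\omega\rangle,\qquad
\cP=\frac{6\sqrt\veps}{\gamma}\langle p\,\omega\rangle ,
\end{equation}
where
\[
W=\gamma-p\ge0,\qquad \omega=e^{-u}\sqrt{\frac b{e^b-1}},\qquad
\langle f\rangle=\int_0^1\frac{f(s)\,ds}{2\sqrt{1-s}} .
\]
We record that
\[
\langle1\rangle=1,\quad \langle s\rangle=\tfrac23,\quad \langle s^2\rangle=\tfrac8{15},\quad
\langle1-\tfrac32s\rangle=0,\quad \langle(1-\tfrac32s)_+\rangle=3^{-3/2}<0.193 .
\]
Since $p_g\ge3/2$, we have $W\le1+\veps(1-\frac32s)$. It follows that $\langle Ws^j\rangle\le\langle s^j\rangle$ for $j=0,1,2$.

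\emph{Step 2: bounds for the weight.} Derivatives in $\veps$ are taken at fixed $s$. The function $k$ is convex in $g$, since $k_g=p_g(1-e^{-a})$. Hence $k\le\veps s\,k_g$. From $b=k\veps(1-s)/\gamma$ we obtain
\[
0\le b\le\frac{k_g\veps^2}{4\gamma},\qquad
0\le\partial_\veps b\le\frac{k_g}4(1-\gamma^{-2}),\qquad \partial_\veps^2b\ge0 .
\]
The function $\frac12\ln\frac b{e^b-1}$ is concave, and its derivative lies in $[-\frac14-\frac b{24},-\frac14]$. With Lemma \ref{LA}, this yields
\begin{equation}\label{om}
\partial_\veps\ln\omega\le0.03\,s,\qquad \partial_\veps^2\ln\omega\le\tfrac3{32}s^2,
\end{equation}
and the following bounds:
\[
\begin{array}{l|ccccc}
 & a\le & p_g\le & k_g\le & \omega\in & |\partial_\veps\ln\omega|\le\\ \hline
\veps\le c_0^2-1<1.513 & 1.26 & 1.86 & 4/3 & [0.89,1.04] & 0.11\\
\veps\le1 & 1.04 & 1.8 & 1.17 & [0.94,1.03] & 0.09
\end{array}
\]

By convexity, $\veps\partial_\veps\ln p\ge1$. Therefore
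\[
\veps\partial_\veps\ln\big(\sqrt\veps\,p\,\omega/\gamma\big)\ge\tfrac12+1-1.513\cdot0.11-1>0,
\]
and \eqref{abel} gives $\dot\cP>0$ on $(1,c_0]$.

\emph{Step 3: $\dot\cC<0$ for $\veps\ge1$.} By \eqref{abel},
\begin{gather}
\Lambda(\veps):=\veps\partial_\veps\ln\cC=\frac12-\frac\veps\gamma+\frac{\veps Q_\veps}Q,\label{Lam}\\
Q_\veps=\big\langle(1-\tfrac32s)\omega\big\rangle-\big\langle s(p_g-\tfrac32)\omega\big\rangle+\big\langle W\omega\,\partial_\veps\ln\omega\big\rangle .\label{Qe}
\end{gather}
For $\veps\ge1$, Lemma \ref{LA} gives $p_g(1+\veps s)\ge p_g(1+s)\ge\frac32+0.16s$. Hence
\[
Q_\veps\le0.15\cdot0.193-0.89\cdot0.16\cdot\tfrac8{15}+1.04\cdot0.03\cdot\tfrac23<0 .
\]
Since $\veps/\gamma\ge1/2$, we conclude that $\Lambda<0$.

\emph{Step 4: the range $\veps\le1$.} We use the second row of the table. It gives $\langle W\rangle\ge0.8$, hence $Q\ge0.75$, and also
\[
\langle|1-sp_g|\rangle\le2\cdot0.193+0.3\cdot\tfrac23=0.586 .
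\]
By \eqref{Qe},
\[
-Q_\veps\le0.09\cdot0.193+1.03\,(0.2+0.09)<0.32 .
\]
Then \eqref{Lam} shows that $\Lambda>0$ for $\veps\le0.44$, that is, for $c\le1.2$.

Next, $p_{gg}\ge0$ and \eqref{om} give
\begin{align*}
Q_{\veps\veps}&=\big\langle-s^2p_{gg}\,\omega+2(1-sp_g)\partial_\veps\omega+W\partial_\veps^2\omega\big\rangle\\
&\le1.03\,\big(2\cdot0.586\cdot0.09+0.09^2+\tfrac3{32}\cdot\tfrac8{15}\big)<0.17 .
\end{align*}
At a zero of $\Lambda$ in $(0,1]$ we have $Q_\veps\le0$ by \eqref{Lam}. At such a point,
\[
\partial_\veps\Lambda=-\frac1{\gamma^2}+\frac{Q_\veps}Q+\frac{\veps Q_{\veps\veps}}Q-\frac{\veps Q_\veps^2}{Q^2}\le-\frac14+\frac{0.17}{0.75}<0 .
\]
Thus $\Lambda$ has exactly one zero, and it lies in $(0.44,1)$.
\end{proof}

\subsection{Behavior near the peaked wave and the cold ion limit}
\begin{proof}[Proof of Theorem \ref{T2}(2) and (3)]
We regard $\rho,\phi,n,S$ as functions of $(q,c)$. By \eqref{prof},
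\[
\phi_q=c^2w-\kappa/w,\qquad S_q=(n-\rho)\phi_q,\qquad S_c=cq\big(n(2-q)-2\big).
\]
Fix $q_1<q_*$ such that $\rho>n$ on $[q_1,q_*]$, and put $f=cq/(\rho-n)$. Using $S$ as the variable of integration on $[q_1,q_*]$, we have
\[
\cC=2\int_0^{q_1}\frac{cq\,\phi_q}{\sqrt{2S}}\,dq+2\int_0^{S(q_1,c)}\frac{f\,dS}{\sqrt{2S}} .
\]
The $c$-derivative of $f$ at fixed $S$ is $f_c-f_qS_c/S_q$. Therefore
\begin{equation}\label{split}
\dot\cC=B(c,\kappa;q_1)+2\int_{q_1}^{q_*}\frac{f_qS_c-f_cS_q}{\sqrt{2S}}\,dq .
\end{equation}
Here $B$ consists of the derivative of the first integral and the endpoint term at $q_1$. It is continuous in $(c,\kappa)$ as long as $S>0$ on $(0,q_1]$.

\emph{(2)} Let $\kappa>0$. At the point $c=c_\kappa$, $q=q^\sharp:=1-\sqrt\kappa/c_\kappa$, we have $S=\phi_q=0$, and hence $n=1+c^2q^2$. Also $\rho>n$ there, by \cite[Theorem 1.2]{BMW}. At this point,
\[
S_q=0,\qquad S_c=cq^2\veps>0,\qquad f_q=c\,\frac{\rho-n-q\rho^2}{(\rho-n)^2}<0,
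\]
where the last inequality follows from $\rho-n<\rho-1=q\rho$.

Choose $q_1$ close to $q^\sharp$. For $c$ close to $c_\kappa$, the numerator in \eqref{split} is then bounded above by a negative constant. As $c\nearrow c_\kappa$, we have $q_*\to q^\sharp$, and $q^\sharp$ is a double zero of $S(\cdot,c_\kappa)$. By Fatou's lemma, $\int_{q_1}^{q_*}S^{-1/2}dq\to\infty$. Hence $\dot\cC\to-\infty$.

\emph{(3)} Let $(q,c,\kappa)\to(1,c_0,0)$ within the region $cw\ge\sqrt\kappa$. There $\kappa\ln w\to0$ and $0\le\phi_q\le c^2w$, so $n\to1+c_0^2$ and $n_q\to0$. Since $f=cqw/(1-nw)$, we get
\[
f_q\to-c_0,\qquad f_c\to0,\qquad S_q=O(1),\qquad S_c\to c_0(c_0^2-1).
\]
Thus, if $q_1$ is close to $1$, the integral in \eqref{split} is negative for all smooth waves with $(c,\kappa)$ close to $(c_0,0)$.

At $(c,\kappa)=(c_0,0)$ this integral is $O(\sqrt{1-q_1})$. By part (1), we may therefore fix $q_1$ so that $B(c_0,0;q_1)<0$. By continuity of $B$, and since $c_\kappa\to c_0$ \cite[Lemma 5.1]{BMW}, there is $\delta>0$ such that $\dot\cC<0$ on $[c_0-\delta,c_\kappa)$ for all small $\kappa$. On compact subsets of $(1,c_0)$, $\dot\cC$ converges uniformly as $\kappa\to0$. Together with part (1), this gives $c_\kappa^*\to c_0^*$.
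\end{proof}

\section{Linear transverse instability}\label{S3}

\subsection{Reduction to a scalar equation}
Fix $0<\beta<\mu$, and let $H^k_\beta=e^{-\beta x}H^k(\R)$. With $Y=(r,\Sigma,\psi)$, we write \eqref{EV} as $\cA Y=0$, where
\[
\cA=\cA_0+\lambda\cA_1+\ell^2\cA_2:\ \mathcal X:=H^1_\beta\times H^2_\beta\times H^2_\beta\longrightarrow H^1_\beta\times L^2_\beta\times L^2_\beta
\]
and
\begin{gather*}
\cA_0Y=\big(-V\Sigma'-\kappa r/\rho-\psi,\ (Vr+\rho\Sigma')',\ -\psi''+n\psi-r\big),\\
\cA_1Y=(-\Sigma,r,0),\qquad \cA_2Y=(0,-\rho\Sigma,\psi).
\end{gather*}
With respect to the bilinear pairing $(Y,Z)=\int Y\cdot Z\,dx$, the operators $\cA_0$ and $\cA_2$ are formally symmetric and $\cA_1$ is antisymmetric. Integration by parts is valid when one factor lies in $\mathcal X$ and the other in the same space with $-\beta$ in place of $\beta$.

Set
\[
Y_0=(\rho',v,\phi'),\qquad Y_1=\Big(-\dot\rho,\ \int_x^\infty\dot v,\ -\dot\phi\Big),\qquad
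\widetilde Y_1=Y_1-(0,\dot\cC,0).
\]
The function $Y_0$ lies in both spaces, $Y_1$ lies in $\mathcal X$, and $\widetilde Y_1$ lies in the space with weight $-\beta$. The profile satisfies $\rho V=-c$, $v^2/2-cv+\kappa\ln\rho+\phi=0$ and the Poisson equation. Differentiating these in $x$ and $c$ gives
\begin{equation}\label{chain}
\cA_0Y_0=0,\qquad \cA_0Y_1=\cA_0\widetilde Y_1=-\cA_1Y_0 .
\end{equation}

\begin{lemma}\label{Lred}
There is a function $F(\lambda,\ell^2)$, analytic near the origin, such that for small $(\lambda,\ell)$ the operator $\cA$ has a nontrivial kernel if and only if $F=0$. It satisfies
\begin{equation}\label{F}
F=\dot\cP\lambda^2+\cH\ell^2+\dot\cC\,\lambda\,(\dot\cM\lambda^2+c\cM\ell^2)+O\big((|\lambda|^2+\ell^2)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $\partial_x:H^{k+1}_\beta\to H^k_\beta$ is invertible, and $V^2>\kappa$. We can therefore eliminate $r$ and $\Sigma$, which reduces $\cA_0$ to the scalar operator
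\[
-\partial_x^2+n-\frac\rho{V^2-\kappa}:\ H^2_\beta\to L^2_\beta .
\]
This is a compact perturbation of the invertible operator $-\partial_x^2+\mu^2$, and its kernel is spanned by $\phi'$. Hence $\cA_0$ is Fredholm of index zero. Its kernel is spanned by $Y_0$, and its range is $\{Z:(Y_0,Z)=0\}$.

Choose $E\in C_c^\infty(\R;\R^3)$ with $(Y_0,E)=1$. The map $(Y,f)\mapsto(\cA Y-fE,(E,Y))$ on $\mathcal X\times\mathbb C$ is invertible at $\lambda=\ell=0$, and hence for small $(\lambda,\ell)$. Let $(Y,f)$ be the preimage of $(0,1)$. It is analytic in $(\lambda,\ell^2)$, and $\cA$ has a kernel exactly when $f=0$. By \eqref{chain}, with $m=-(E,Y_1)$,
\[
Y=(1+m\lambda)(Y_0+\lambda Y_1)+O(|\lambda|^2+\ell^2).
\]

We pair the equation $\cA Y=fE$ with $Y_0-\lambda\widetilde Y_1$ and integrate by parts. By \eqref{chain},
\[
\big(1-\lambda(\widetilde Y_1,E)\big)f=\big(\lambda^2\cA_1\widetilde Y_1+\ell^2\cA_2(Y_0-\lambda\widetilde Y_1),\,Y\big).
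\]
Define $F$ as the right-hand side divided by $-(1+m\lambda)$. Up to the error in \eqref{F},
\[
-F=\lambda^2(\cA_1\widetilde Y_1,Y_0)+\lambda^3(\cA_1\widetilde Y_1,Y_1)+\ell^2(\cA_2Y_0,Y_0)+\lambda\ell^2(\cA_2Y_0,Y_1-\widetilde Y_1).
\]
Using \eqref{id1}, we compute
\begin{align*}
(\cA_1\widetilde Y_1,Y_0)&=-\int\big((\rho-1)\dot v+\dot\rho v\big)=-\dot\cP, &
(\cA_1\widetilde Y_1,Y_1)&=-\dot\cC\dot\cM,\\
(\cA_2Y_0,Y_0)&=\int\big((\phi')^2-\rho v^2\big)=-\cH, &
(\cA_2Y_0,Y_1-\widetilde Y_1)&=-c\,\dot\cC\cM .
\end{align*}
This is \eqref{F}.
\end{proof}

Elements of $\mathcal X$ may grow as $x\to-\infty$. For growing modes this does not happen.

\begin{lemma}\label{Ldec}
Let $(\lambda,\ell)$ be small, with $\ell$ real and $\re\lambda>0$. A solution of \eqref{EV} belongs to $\mathcal X$ if and only if it decays exponentially as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Since $V^2>\kappa$, \eqref{EV} is a first-order system for $(\Sigma,Vr+\rho\Sigma',\psi,\psi')$, and its coefficients converge exponentially. The exponents $\nu$ of the limiting system are the roots of
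\begin{equation}\label{disp}
(\lambda-c\nu)^2=(\nu^2-\ell^2)\Big(\kappa+\frac1{1+\ell^2-\nu^2}\Big).
\end{equation}
At $\lambda=\ell=0$ they are $-\mu,0,0,\mu$.

If $\nu$ is imaginary, the right-hand side of \eqref{disp} is nonpositive, which forces $\re\lambda=0$. So no root crosses the imaginary axis while $\re\lambda>0$. For $\ell=0$ and small $\lambda>0$, the two small roots are $\lambda/(c\pm\sqrt{1+\kappa})+O(\lambda^2)$. Hence, throughout the parameter range, three roots have positive real part and the fourth has real part less than $-\beta$.

By the exponential dichotomies on the two half-lines, both conditions in the statement select the same solutions: a one-dimensional space on $x>0$ and a three-dimensional space on $x<0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Lemmas \ref{Lred} and \ref{Ldec}, the small unstable eigenvalues are the small zeros of $F$ with $\re\lambda>0$.

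Suppose that $\dot\cP\ne0$. By the Weierstrass preparation theorem, $F(\cdot,\ell^2)$ has exactly two zeros in a fixed small disc. With $\lambda=\ell\zeta$, the equation $F=0$ becomes
\[
\dot\cP\zeta^2+\cH+\ell\,\dot\cC\,\zeta\,(\dot\cM\zeta^2+c\cM)+O(\ell^2)=0,
\]
whose roots at $\ell=0$ are simple. If $\dot\cP>0$, the implicit function theorem shows that the two zeros have the expansion \eqref{lam}, whatever the sign of $\dot\cC$. Here $\Gamma>0$ by Lemma \ref{Lid}. If $\dot\cP<0$, one zero is $\ell\,(\cH/|\dot\cP|)^{1/2}+O(\ell^2)$, and it is unstable.

Suppose that $\dot\cP=0$. Then $\dot\cC\dot\cM>0$ by Lemma \ref{Lid}. With $\lambda=\ell^{2/3}\zeta$, we have $\ell^{-2}F\to\dot\cC\dot\cM\zeta^3+\cH$ locally uniformly as $\ell\to0$. The limit has roots with argument $\pm\pi/3$, so Rouch\'e's theorem gives unstable eigenvalues.

This proves (1). If $\dot\cC>0$, then $\dot\cP>0$ by Lemma \ref{Lid}, and both zeros have negative real part by \eqref{lam}. This proves (2).\qed

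\subsection{The peaked wave}\label{Speak}
\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the Lagrangian form.} Let $\kappa=0$ and $c<c_0$, and let $(r,\Sigma,\psi)\in\mathcal X$ solve \eqref{EV} with small $\lambda$. The operator $D=\lambda+V\partial_x=\lambda-c\partial_z$ is invertible in the weighted spaces. Define $\xi$ and $\Theta$ by
\[
D(\rho\xi)=\rho\Sigma',\qquad D\Theta=\Sigma .
\]
The second equation of \eqref{EV} then gives $r=-(\rho\xi)'+\ell^2\rho\Theta$. The first equation is $D\Sigma=-\psi$, so $D^2\Theta=-\psi$. Since $D\xi=\Sigma'+v'\xi$ and $(Vv')'=\rho-n$, it also gives
\[
D^2\xi=-\psi'+(\rho-n)\xi=G-n\xi .
\]
The Poisson equation becomes $G'=\ell^2\rho\Theta-(n+\ell^2)\psi$. Thus each nonzero solution of \eqref{EV} in $\mathcal X$ yields a nonzero solution of \eqref{LEV} in the weighted space.

\emph{Step 2: reduction near $c=c_0$.} By \eqref{Lprof}, the coefficients of \eqref{LEV} are smooth up to $c=c_0$. We view the left-hand side of \eqref{LEV} as an operator from $H^2_\beta\times H^1_\beta\times H^1_\beta\times H^2_\beta$ to $(L^2_\beta)^4$, acting on $(\xi,G,\psi,\Theta)$ as functions of $z$. At $\lambda=\ell=0$, its limit at infinity has only the exponents $0$ and $\pm\mu$. So the operator is a compact perturbation of an invertible one, and its kernel has dimension at most one.

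For $\ell=0$, the last equation only determines $\Theta$. At $\lambda=0$, the first three equations are formally symmetric, with the solution
\[
(\xi,G,\psi)=(q,\ n-1,\ \mathcal E),\qquad \mathcal E:=c^2\partial_zw .
\]
Differentiating \eqref{Lprof} in $c$ shows that its corrector of order $\lambda$ is
\[
(\xi_1,\ \dot{\mathcal E}+n\xi_1,\ \dot\phi+\mathcal E\xi_1),\qquad \xi_1=\int_z^\infty\dot q\,dz,
\]
where the dots are now taken at fixed $z$. The construction in Lemma \ref{Lred} gives a function $f(\lambda,\ell^2,c)$ whose zeros are the points where \eqref{LEV} has a kernel. It is analytic in $(\lambda,\ell^2)$ and continuous in $c$, and
\begin{align*}
f(\lambda,0,c)&=\int q\,(\lambda^2\xi-2c\lambda\partial_z\xi)\,dz\\
&=\lambda^2\int(q^2+2cq\dot q)\,dz+O(\lambda^3)=\dot\cP\lambda^2+O(\lambda^3),
\end{align*}
since $\cP=c\int q^2dz$.

By Theorem \ref{T2}, $\dot\cP(c_0)>0$. Near $(0,0,c_0)$, the zeros of $f$ are therefore those of a polynomial
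\[
\lambda^2+a_1(\ell^2,c)\lambda+a_0(\ell^2,c),
\]
where $a_0,a_1$ are analytic in $\ell^2$ on a fixed disc and jointly continuous. For $c<c_0$, Step 1 identifies the roots with $\lambda_\pm$, so
\[
a_1=2\Gamma\dot\cC\,\ell^2+O(\ell^4),\qquad a_0=(\cH/\dot\cP)\,\ell^2+O(\ell^4).
\]
These Taylor coefficients are continuous in $c$. Hence \eqref{lam} holds at $c_0$, where $\Gamma>0$ and $\dot\cC<0$.

\emph{Step 3: decay.} The limiting exponents of \eqref{LEV} are the four roots of \eqref{disp} and the double root $\lambda/c$. As in Lemma \ref{Ldec}, the eigenfunctions decay exponentially at both ends. Their component $\psi$ is close to $\mathcal E$, and hence nonzero.
\end{proof}

\section{Nonlinear instability}\label{S4}

In the moving frame, the perturbation $h=(r,\mathbf u)=U-U_c$ solves
\begin{equation}\label{NL}
\partial_th=\cL h+\cN(h),
\end{equation}
where, with $\psi=(n-\Delta)^{-1}r$,
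\[
\cL h=-\big(\partial_x(Vr)+\nabla\cdot(\rho\mathbf u),\ V\partial_x\mathbf u+V'u_1\mathbf e_1+\nabla(\kappa r/\rho+\psi)\big).
\]
Let $X^k=H^k\times H^k$ if $\kappa>0$, and $X^k=H^k\times H^{k+1}$ if $\kappa=0$. We denote the norm by $\|\cdot\|_k$. We use three standard facts from the local theory in these spaces, for which we refer to \cite{LLS}.
\begin{enumerate}
\item[(a)] $\cL$ generates a $C_0$-group on each $X^k$.
\item[(b)] For $k\ge2$, $\cN$ is a smooth map from a neighborhood of $0$ in $X^{k+1}$ to $X^k$, and it vanishes to second order at $0$. Both $\cL$ and $\cN$ preserve curl-free velocities.
\item[(c)] There are $\eta_0,C_*>0$ with the following property. Let a smooth $h^a$ solve \eqref{NL} with an error $R$, and let $\|h^a\|_4\le\eta_0$. Then the exact solution $h^e$ with the same data stays smooth and satisfies
\[
\|(h^e-h^a)(t)\|_3\le C_*\int_0^te^{C_*(t-\tau)}\|R(\tau)\|_3\,d\tau
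\]
as long as the right-hand side is at most $\eta_0$.
\end{enumerate}

The next lemma shows that derivatives of a linear solution do not grow at a faster exponential rate than the solution itself.

\begin{lemma}\label{LLY}
For $k\ge1$ and $t\ge0$,
\[
\|e^{t\cL}h\|_k\le C_k\|h\|_k+C_k\int_0^t\|e^{\tau\cL}h\|_{k-1}\,d\tau .
\]
\end{lemma}

\begin{proof}
For $K>0$, let $\chi(x)=\exp\big(K\int_{-\infty}^xe^{-\beta|s|}ds\big)$. This weight is bounded above and below. Let
\[
e_k=\sum_{|\alpha|=k}
\begin{cases}
\kappa\rho^{-1}|\partial^\alpha r|^2+\rho|\partial^\alpha\mathbf u|^2,&\kappa>0,\\
|\partial^\alpha r|^2+|\nabla\partial^\alpha\mathbf u|^2,&\kappa=0 .
\end{cases}
\]
We claim that a solution $h(t)$ of the linear equation satisfies
\begin{equation}\label{en}
\frac d{dt}\int\chi e_k\le\int\big(\chi'(V+\sqrt\kappa)+C\chi e^{-\beta|x|}\big)e_k+C_K\|h\|_k\|h\|_{k-1},
\end{equation}
where $C$ does not depend on $K$.

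For $\kappa>0$, the principal part is symmetric hyperbolic, and its flux in the $x$ direction is at most $(V+\sqrt\kappa)e_k$. Each commutator contains a derivative of the profile, which is $O(e^{-\beta|x|})$. The electric term is of lower order, since $\|\psi\|_{H^{k+1}}\le C\|r\|_{H^{k-1}}$.

For $\kappa=0$, the transport terms and commutators are handled in the same way. The remaining terms of top order are
\[
-2\int\chi\big(\rho\,\partial^\alpha r\,\nabla\cdot\partial^\alpha\mathbf u+\nabla\partial^\alpha\mathbf u:\nabla^2\partial^\alpha\psi\big).
\]
In the second term we integrate by parts twice and use $\Delta\psi=n\psi-r$. Up to lower order terms, this leaves $-2\int\chi(\rho-1)\partial^\alpha r\,\nabla\cdot\partial^\alpha\mathbf u$. This proves \eqref{en}.

Since $\sup V<-\sqrt\kappa$, the integral on the right of \eqref{en} is nonpositive for large $K$. Also $\frac d{dt}\|h\|_{k-1}^2\le C\|h\|_k\|h\|_{k-1}$. The quantity $(\int\chi e_k+\|h\|_{k-1}^2)^{1/2}$ is equivalent to $\|h\|_k$, and its time derivative is at most $C\|h\|_{k-1}$. The lemma follows.
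\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: the growth rate.} Let $X^\infty$ be the Fr\'echet space of elements of $\bigcap_kX^k$ with curl-free velocity. Define
\[
\sigma=\sup_{h\in X^\infty}\limsup_{t\to\infty}\frac1t\ln\|e^{t\cL}h\|_0 .
\]
By (a), $\sigma<\infty$. By the Banach--Steinhaus theorem, for each $\sigma'>\sigma$ there are $k_0$ and $C$ such that
\begin{equation}\label{BS}
\|e^{t\cL}h\|_0\le Ce^{\sigma't}\|h\|_{k_0},\qquad h\in X^\infty,\ t\ge0 .
\end{equation}

We claim that $\sigma>0$. In the periodic case, this follows from Theorem \ref{T1} with $\ell=2\pi/L$. On $\R^d$, take an unstable eigenvalue $\lambda$ with eigenfunction $(r,\Sigma,\psi)$, and a nonzero $\varphi\in C_c^\infty(\R^{d-1})$. Set
\[
h_\nu=\big(\varphi_\nu r,\nabla(\varphi_\nu\Sigma)\big),\qquad \varphi_\nu=\nu^{(d-1)/2}e^{i\ell y_1}\varphi(\nu y).
\]
As $\nu\to0$, each norm $\|h_\nu\|_k$ has a positive finite limit, and $\|(\cL-\lambda)h_\nu\|_0\to0$. Letting $\nu\to0$ in \eqref{BS} at fixed $t$ gives $e^{t\re\lambda}\le Ce^{\sigma't}$. Hence $\sigma\ge\re\lambda>0$.

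Put $\sigma_1=3\sigma/4$ and $\sigma_2=5\sigma/4$, so that $\sigma_2<2\sigma_1$. By \eqref{BS} and Lemma \ref{LLY},
\begin{equation}\label{sg}
\|e^{t\cL}h\|_k\le C_ke^{\sigma_2t}\|h\|_{\max(k,k_0)},\qquad h\in X^\infty .
\end{equation}

\emph{Step 2: the leading term.} Choose a real $h\in X^\infty$ for which $m(t)=e^{-\sigma_1t}\|e^{t\cL}h\|_0$ is unbounded. Choose $T_j\to\infty$ with $m(T_j)=\max_{[0,T_j]}m$. We write
\[
T=T_j,\qquad A_j=\|e^{T\cL}h\|_0,\qquad h_1(t)=e^{t\cL}h/A_j .
\]
All constants below are independent of $j$. We have $\|h_1(T)\|_0=1$ and $\|h_1(t)\|_0\le e^{-\sigma_1(T-t)}$ on $[0,T]$. In particular, $A_j\ge e^{\sigma_1T}\|h\|_0$. By Lemma \ref{LLY} and induction on $k$,
\[
\|h_1(t)\|_k\le C_ke^{-\sigma_1(T-t)},\qquad 0\le t\le T .
\]

Let $Z=\partial_xU_c$ in the periodic case and $Z=0$ on $\R^d$, so that $\cL Z=0$. We claim that
\begin{equation}\label{dist}
\inf_{b\in\R}\|h_1(T)-bZ\|_{L^2}\ge\eta_1>0 .
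\end{equation}
Let $\tau=\sigma_1^{-1}\ln2$. By (a), $\|h_1(T-\tau)-bZ\|_0\le C\|h_1(T)-bZ\|_0$. Therefore
\[
\tfrac12\le\|h_1(T)-h_1(T-\tau)\|_0\le(1+C)\|h_1(T)-bZ\|_0 .
\]
Only bounded $b$ matter in \eqref{dist}, and for those $h_1(T)-bZ$ is bounded in $X^1$. Interpolation now gives \eqref{dist}.

\emph{Step 3: the exact solution.} For $i\ge2$, let $\cN_i$ be the coefficient of $\theta^i$ in the Taylor expansion of $\cN(\sum_{i'<i}\theta^{i'}h_{i'})$. Define $h_i$ by
\[
(\partial_t-\cL)h_i=\cN_i,\qquad h_i(0)=0 .
\]
Since $i\sigma_1>\sigma_2$, Duhamel's formula, (b) and \eqref{sg} give, by induction on $i$,
\[
\|h_i(t)\|_k\le C_{i,k}e^{-i\sigma_1(T-t)}\qquad\text{for all }k .
\]
Fix $N$ with $(N+1)\sigma_1>C_*$. For small $\theta>0$, the function $h^a=\sum_{i=1}^N\theta^ih_i$ satisfies $\|h^a\|_4\le\eta_0$. It solves \eqref{NL} with an error
\[
\|R(t)\|_3\le C\theta^{N+1}e^{-(N+1)\sigma_1(T-t)} .
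\]
Let $\delta_j=\theta/A_j$. Then $\delta_j\to0$ and $T_j\le C|\ln\delta_j|$ for large $j$. By (c), the solution with data $U_c+\delta_jh$ is smooth on $[0,T]$, and in the moving frame
\[
U(T)=U_c+\theta h_1(T)+O(\theta^2)\quad\text{in }L^2 .
\]

On $\R^d$, only $U_c$ itself among its translates is at a finite distance from $U(T)$. In the periodic case, a translate $U_c(\cdot-x_0)$ within distance $\theta$ of $U(T)$ has $|x_0|\le C\theta$. It therefore equals $U_c-x_0Z+O(\theta^2)$. In both cases, \eqref{dist} shows that the distance from $U(T)$ to the translates of $U_c$ is at least $\min(\theta,\eta_1\theta-C\theta^2)$. Fixing $\theta$ small completes the proof.
\end{proof}

\section{Appendix}

\begin{lemma}\label{LA}
For $0\le a\le1.26$, let $p=e^a-1$ and $g=p^2/(2(p-a))$. Then $g$ is a smooth function of $a$ with positive derivative, and $g=1$ at $a=0$. With $u$ defined by \eqref{defu}, the following hold:
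\begin{enumerate}
\item $\frac23a\le\ln g\le\frac23a+\frac1{18}a^2$;
\item $p$ is a convex function of $g$, and $\frac32\le p_g\le\frac32e^{0.17a}$;
\item $p_g\ge\frac32+0.16\,(g-1)$ for $1\le g\le2$;
\item $|u|\le a^2/48$, $|u_g|\le0.03$ and $|u_{gg}|\le3/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $'$ denotes $d/da$. Let
\begin{gather*}
A=\frac{2(e^a-1-a)}{a^2}=\int_0^12(1-s)e^{as}ds,\qquad K=\frac{\sinh(a/2)}{a/2},\\
B=\frac{6(\sinh a-a)}{a^3}=\int_{-1}^1\tfrac32(1-|s|)^2e^{as}ds .
\end{gather*}
Direct computation gives $g=e^aK^2/A$ and $(\sqrt g)'=e^aB/(3A^{3/2})>0$. Consequently,
\begin{equation}\label{ap}
u=\frac a2+\ln B-\frac32\ln A,\qquad \ln\Big(\frac23p_g\Big)=\frac12\ln A-\ln K-u .
\end{equation}
The functions $(\ln A)''$ and $(\ln B)''$ are the variances of the probability densities proportional to the two integrands. We claim that
\begin{equation}\label{var}
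\tfrac1{18}\le(\ln A)''\le\tfrac1{12},\qquad \tfrac1{12}\le(\ln B)''\le\tfrac18 .
\end{equation}

The function $(1-s)e^{as}$ is concave on $[0,1]$. Its integral against the Legendre polynomial $(s-\frac12)^2-\frac1{12}$ is therefore nonpositive, which gives $(\ln A)''\le\frac1{12}$. Since $(\ln A)'(0)=\frac13$, it follows that $\ln A\le2a/5$. By Jensen's inequality,
\[
A^2(\ln A)''=2\int_0^1\!\!\int_0^1(s-s')^2(1-s)(1-s')e^{a(s+s')}ds\,ds'\ge\tfrac1{18}e^{4a/5}.
\]
This gives the lower bound for $(\ln A)''$.

The same double integral for $B$ gives $B^2(\ln B)''\ge\frac1{10}$. From the power series of $B$, we have $B^2\le1.2$ and $(\ln B)''\le B''\le\frac18$ on $[0,1.26]$. This proves \eqref{var}.

Since $u=u'=0$ at $a=0$, we obtain $|u''|\le1/24$, $|u'|\le a/24$ and $|u|\le a^2/48$. We also have $\frac a{12}-\frac{a^3}{720}\le(\ln K)'\le\frac a{12}$. Together with \eqref{ap} and \eqref{var}, this gives
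\[
\frac23\le(\ln g)'\le\frac23+\frac a9,\qquad 0<\frac16-\frac{7a}{72}\le(\ln p_g)'\le0.17 .
\]
Statements (1) and (2) follow.

If $g\le2$, then (1) gives $a\le1.04$, and then $a\ge(\ln g)/0.725\ge0.95\,(g-1)$. Hence
\[
\ln\Big(\frac23p_g\Big)\ge\frac a6-\frac{7a^2}{144}\ge0.116\,a\ge0.11\,(g-1),
\]
which implies (3).

Finally, $a_g=p_ge^{-a}\le\frac32e^{-0.83a}$ and $|a_{gg}|=a_g^2\,|(\ln p_g)'-1|\le a_g^2$. Therefore
\[
|u_g|\le\frac a{16}e^{-0.83a}\le0.03,\qquad |u_{gg}|\le\frac3{32}(1+a)e^{-1.66a}\le\frac3{32},
\]
which proves (4).
\end{proof}

\end{document}
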